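# The Lagrange spectrum of a hyperbolic surface with short funnels has a Hall ray

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study Lagrange spectra at the cusps of hyperbolic surfaces of infinite area. We show that the spectrum contains a Hall ray whenever the convex core is bounded by closed geodesics of length at most log 3, and that this constant is optimal. The topology of the surface is arbitrary, the ray starts at a universal value, and the values at different cusps can be prescribed independently. The main tools are a Möbius invariant form of the gap condition for Cantor sets and a continued fraction made of chains of parabolic points.

## 1. Introduction

The classical Lagrange spectrum is the set of values of
$$L(\xi)=\limsup_{a/c\to\xi}\frac{1}{c^2|\xi-a/c|},\qquad \xi\in\mathbb R\setminus\mathbb Q .$$
Geometrically, $L(\xi)/2$ is the limit superior of the height of a geodesic with endpoint $\xi$ in the cusp of the modular surface. Hall [Ha] proved in 1947 that this set contains a half-line, now called a *Hall ray*. See [CF] for the classical theory.

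The same definition can be made at any cusp $\mathfrak a$ of a hyperbolic surface $X=\mathbb H/\Gamma$. The rationals are replaced by the parabolic points in $\mathfrak a$, and $\xi$ ranges over the limit set. This gives a spectrum $\mathcal L(X,\mathfrak a)\subset[0,+\infty]$, defined in §2.1. We always assume that $\Gamma$ is non-elementary.

If $X$ has finite area, $\mathcal L(X,\mathfrak a)$ contains a Hall ray by a theorem of Artigiani, Marchese and Ulcigrai [AMU2]. In this paper we ask what remains true in infinite area. There the limit set is often a Cantor set of measure zero, and a Hall ray need not exist. We prove that a bound on the lengths of the funnels is enough.

**Theorem 1.1 (Existence of a Hall ray).** *Let $X$ be a complete orientable hyperbolic surface, of finite or infinite type, with a cusp $\mathfrak a$. Suppose that every boundary component of the convex core of $X$ is a closed geodesic of length at most $\log 3$. Then*
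$$[21000,+\infty]\subset\mathcal L(X,\mathfrak a).$$

The convex core may have no boundary, so all surfaces of the first kind are included. We have not tried to optimize the number $21000$. The number $\log 3$, on the other hand, cannot be increased.

**Theorem 1.2 (Optimality).**

1. *The Lagrange spectrum of the pair of pants with one cusp and two funnels of length $\ell$ contains a Hall ray if and only if $\ell\le\log 3$.*
2. *For $\lambda>2$, the Lagrange spectrum of the Hecke group $G_\lambda=\langle z\mapsto z+\lambda,\ z\mapsto-1/z\rangle$ contains a Hall ray if and only if $\lambda\le 4/\sqrt3$.*

The existence statements follow from a more general result, which allows torsion and treats all cusps at once. Put $d_0=2\operatorname{arccosh}2$.

**Theorem 1.3.** *Let $\Gamma$ be a Fuchsian group containing a parabolic element. Suppose that any two geodesics bounding the convex hull of its limit set are at distance at least $d_0$. For each cusp $\mathfrak a$ choose $\lambda_{\mathfrak a}\in[21000,+\infty]$. Then there is a non-parabolic limit point $\xi$ such that $L_{\mathfrak a}(\xi)=\lambda_{\mathfrak a}$ for every $\mathfrak a$.*

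The constant $d_0$ is optimal as well (Remark 6.1).

We now compare these results with earlier work. Schmidt and Sheingorn [SS2] found Hall rays at cusps for the *Markoff* spectrum, where the limit superior is replaced by a supremum. A Markoff value is produced by a single excursion, after which the geodesic may leave through a funnel. A Lagrange value requires infinitely many returns, and this is the source of the obstruction in Theorem 1.2.

For Lagrange spectra, Hall rays were obtained in [AMU1] for Veech surfaces and in [AMU2] for non-uniform lattices. Both papers code geodesics by a finite ideal polygon, and the limit set is the whole circle. Parkkonen and Paulin [PP] obtained Hall rays with a universal starting point in negatively curved manifolds of dimension at least three. More recently, Cheung, Wang and Zhang [CWZ] found a Hall ray for simultaneous approximation of two numbers, and Cha and Kim [CK] studied the discrete part of the spectrum for Hecke groups of finite covolume. We know of no earlier existence theorem for Hall rays in Lagrange spectra of Fuchsian groups of the second kind. Heights of geodesics for $G_\lambda$ with $\lambda>2$ were studied in [SS1], and we claim no priority for the elementary obstruction when $\lambda>4/\sqrt3$. Apart from the examples of Theorem 1.2, we do not decide which surfaces violating the hypothesis of Theorem 1.3 have a Hall ray.

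The outline of the proof is Hall's, as in [AMU1, AMU2]. One writes a large number as a difference of two badly approximable points, and then concatenates better and better approximations of them. The observation that well separated boundary components make a limit set thick appears in work of McMullen, Mohammadi and Oh [MMO].

The new difficulty is that, at length $\log 3$, the limit set can have thickness exactly $1$. There is then no room to lose thickness by deleting the well approximable points. We therefore intersect the *whole* limit set with a translate of itself. Applying a gap lemma in the coordinate of each parabolic point, we show that the intersection is rich enough near that point to move away from it. A strategy in the style of Schmidt's game [Sch] then avoids all parabolic points.

### Structure of the paper

In §2 we define the spectra and the separation condition. In §3 we show how to compute Lagrange values from chains of parabolic points. In §4 we state the key result on differences of limit points and deduce Theorems 1.1 and 1.3. That result is proved in §5, and §6 contains the proof of Theorem 1.2. The gap lemma is proved in the Appendix.

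## 2. Background

### 2.1. Cusps and Lagrange spectra

Let $\hat{\mathbb R}=\mathbb R\cup\{\infty\}$ be the boundary of the upper half-plane $\mathbb H$. Let $\Gamma\subset\mathrm{PSL}(2,\mathbb R)$ be a non-elementary Fuchsian group, with limit set $\Lambda$ and non-empty set $\mathcal P$ of parabolic fixed points. A *cusp* is a $\Gamma$-orbit in $\mathcal P$. There are at most countably many cusps, and each is dense in $\Lambda$.

For $p\in\mathcal P$, choose $\sigma_p\in\mathrm{PSL}(2,\mathbb R)$ sending $p$ to $\infty$ and conjugating the stabilizer of $p$ to $\langle z\mapsto z+1\rangle$. It is unique up to a translation. We call it the *coordinate of $p$*. For $x,y\ne p$ put
$$d_p(x,y)=|\sigma_px-\sigma_py| .$$
This is twice the maximal height, in the coordinate of $p$, of the geodesic joining $x$ to $y$. We have $d_{\gamma p}(\gamma x,\gamma y)=d_p(x,y)$ for $\gamma\in\Gamma$.

For a cusp $\mathfrak a$ and $\xi\in\Lambda\setminus\mathcal P$, define
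$$L_{\mathfrak a}(\xi)=\limsup_{p\in\mathfrak a,\ p\to\xi}d_p(\eta,\xi),\qquad \mathcal L(\mathbb H/\Gamma,\mathfrak a)=\{L_{\mathfrak a}(\xi):\xi\in\Lambda\setminus\mathcal P\},$$
where $\eta\neq\xi$ is any point of $\hat{\mathbb R}$. The choice of $\eta$ is irrelevant, because $d_p(\eta,\xi)/d_p(\eta',\xi)$ is a cross-ratio which tends to $1$ as $p\to\xi$. For $\Gamma=\mathrm{PSL}(2,\mathbb Z)$ and $\eta=\infty$ this is the classical definition.

For distinct $p,q\in\mathcal P$, write
$$\sigma_q\sigma_p^{-1}(z)=\text{const}-\frac{s(p,q)}{z-\sigma_pq}.\tag{2.1}$$
Thus $s(p,q)=c^{-2}$, where $c$ is the lower left entry of $\sigma_q\sigma_p^{-1}$. The function $s$ is symmetric and $\Gamma$-invariant.

Shimizu's lemma [Be] says that in a discrete group containing $z\mapsto z+1$, a non-zero lower left entry has absolute value at least $1$. In the coordinate of $p$, the generator of the stabilizer of $q$ has lower left entry $\pm c^2$. Hence
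$$0<s(p,q)\le1 .$$
From (2.1) we get, for $x,y\notin\{p,q\}$,
$$d_q(p,x)\,d_p(q,x)=s(p,q),\qquad d_q(x,y)=\frac{s(p,q)\,d_p(x,y)}{d_p(q,x)\,d_p(q,y)} .\tag{2.2}$$
For distinct $p,q,r\in\mathcal P$, the first identity applied to the three pairs gives
$$d_p(q,r)^2=\frac{s(p,q)\,s(p,r)}{s(q,r)}\ \ge\ s(p,q)\,s(p,r).\tag{2.3}$$

When we work in the coordinate of $p$, so that $p=\infty$, we call $s(q):=s(p,q)$ the *size* of $q$. In this coordinate $\Lambda$ is invariant under $z\mapsto z+1$, and
$$d_q(\infty,x)=\frac{s(q)}{|x-q|},\qquad |q-r|\ge\sqrt{s(q)s(r)}\quad(q\ne r).\tag{2.4}$$

### 2.2. Well separated sets

A *gap* of a closed infinite set $F\subset\hat{\mathbb R}$ is a component of its complement. Each gap determines a geodesic of $\mathbb H$ with the same endpoints.

**Definition 2.1.** The set $F$ is *well separated* if the geodesics determined by any two distinct gaps are at distance at least $d_0$.

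This property is invariant under Möbius transformations. The hypothesis of Theorem 1.3 says that $\Lambda$ is well separated.

**Lemma 2.2.** *Let $F$ be well separated.*

1. *If $U,V\subset\mathbb R$ are bounded open intervals contained in different gaps, then $\operatorname{dist}(U,V)\ge\min(|U|,|V|)$.*
2. *If $F$ contains $\infty$ and meets $(p-\rho,p+\rho)$, then $F$ contains a point $z$ with $\rho\le|z-p|\le3\rho$.*

*Proof.* The geodesics over $U$ and $V$ lie in the closed half-planes cut off by the two gaps, so their distance $d$ is at least $d_0$. Suppose $|U|\le|V|$, and put $b=\operatorname{dist}(U,V)$ and $\beta=b/|U|$. The cross-ratio formula for the distance gives
$$3\le\sinh^2\frac d2=\frac{b\,(b+|U|+|V|)}{|U|\,|V|}\le\beta(\beta+2).$$
Hence $\beta\ge1$, which is (1).

If (2) failed, then for small $\varepsilon>0$ the two intervals $\rho-\varepsilon<\pm(z-p)<3\rho+\varepsilon$ would lie in different gaps. Their length is $2\rho+2\varepsilon$ and their distance is $2\rho-2\varepsilon$, contradicting (1). ∎

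**Lemma 2.3.** *Under the hypothesis of Theorem 1.1, the limit set is well separated.*

*Proof.* We use the collar lemma [Hu, §3.8]. On a complete hyperbolic surface, any family of disjoint simple closed geodesics, of lengths $\ell_i$, has disjoint embedded collars whose half-widths $w_i$ satisfy $\sinh w_i\,\sinh(\ell_i/2)=1$.

Apply it to the boundary of the convex core. If $\ell_i\le\log3$, then $\sinh(\ell_i/2)\le1/\sqrt3$, so $\cosh w_i\ge2$. Distinct lifts of boundary geodesics are therefore at distance at least $2\operatorname{arccosh}2$. These lifts are exactly the geodesics determined by the gaps of $\Lambda$. ∎

## 3. Lagrange values via chains of parabolic points

From now on we fix
$$N=20190,\qquad M=N+2 .$$
Separation is not used in this section.

### 3.1. Links

**Definition 3.1.** A pair of distinct points $p,q\in\mathcal P$ is a *link* if $d_r(p,q)\le M$ for all $r\in\mathcal P\setminus\{p,q\}$.

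**Lemma 3.2.** *Work in the coordinate of $p\in\mathcal P$. For every $q\in\mathcal P\setminus\{p\}$ there is a link $(p,q^*)$ with $|q-q^*|\le s(q^*)/(N+1)$.*

*Proof.* Consider the points $r\in\mathcal P\setminus\{p\}$ with $|q-r|\le s(r)/(N+1)$. They include $q$, and by (2.4) only finitely many of them have size at least $s(q)$. Let $q^*$ be one of maximal size, and let $r\in\mathcal P\setminus\{p,q^*\}$.

If $s(r)\le s(q^*)$, then $|r-q^*|\ge s(r)$ by (2.4), so $d_r(p,q^*)\le1$.

If $s(r)>s(q^*)$, then $|r-q^*|\ge s(q^*)$ by (2.4). By maximality,
$$\frac{s(r)}{N+1}<|q-r|\le|r-q^*|+\frac{s(q^*)}{N+1}\le\frac{N+2}{N+1}\,|r-q^*| .$$
So $d_r(p,q^*)\le N+2$ in this case too. ∎

**Corollary 3.3.**

1. *Any two points of $\mathcal P$ are joined by a finite sequence of links.*
2. *Work in the coordinate of $p$. Suppose that $x\in\Lambda\cap\mathbb R$ satisfies $|x-r|\ge s(r)/N$ for all $r\in\mathcal P\setminus\{p\}$. Then there are links $(p,b)$ with $|b-x|$ and $s(b)$ arbitrarily small.*

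*Proof.* (1) Given $p\ne q$, take $q^*$ as in Lemma 3.2. If $q^*\ne q$, then (2.3) gives
$$s(q^*,q)=\frac{s(q^*)\,s(q)}{|q-q^*|^2}\ge(N+1)^2\,s(p,q).$$
Replace $p$ by $q^*$ and repeat. Since $s\le1$, the procedure reaches $q$ after finitely many steps.

(2) Choose $q\in\mathcal P$ with $|q-x|<\varepsilon$. Then
$$\frac{s(q^*)}{N}\le|x-q^*|\le\varepsilon+\frac{s(q^*)}{N+1}.$$
Hence $s(q^*)\le N(N+1)\varepsilon$ and $|x-q^*|\le(N+1)\varepsilon$. Take $b=q^*$. ∎

### 3.2. Chains

**Definition 3.4.** A *chain* is a finite or infinite sequence $q_0,q_1,\dots$ in $\mathcal P$ such that every $(q_i,q_{i+1})$ is a link and all the *digits*
$$t_i=d_{q_i}(q_{i-1},q_{i+1})$$
are at least $4$.

The digits play the role of partial quotients.

**Lemma 3.5.** *Let $q_0,\dots,q_n$ be a chain.*

1. *The points $q_i$ are distinct, and $d_{q_i}(q_{i+1},q_j)\le s(q_i,q_{i+1})/3$ for $j>i$. The same holds for the reversed chain.*
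2. *If $r\in\mathcal P$ is not in the chain, then $\sum_{i=0}^{n-1}d_r(q_i,q_{i+1})\le M+2$.*

*Proof.* (1) We use induction on $j-i$, the case $j=i+1$ being trivial. If $j\ge i+2$, the induction hypothesis gives $q_j\ne q_{i+1}$ and
$$d_{q_{i+1}}(q_i,q_j)\ge t_{i+1}-\tfrac13\ge3 .$$
So $q_j\ne q_i$, and the bound follows from the first identity in (2.2).

(2) Put $e_i=d_r(q_i,q_{i+1})$ and $s_i=s(r,q_i)$. The second identity in (2.2) and the triangle inequality give $4\le t_i\le s_i/e_{i-1}+s_i/e_i$. Together with (2.3) this yields
$$\min(e_{i-1},e_i)\le s_i/2\quad(0<i<n),\qquad e_i^2\ge s_is_{i+1}\quad(0\le i<n).$$

Suppose that $e_i\le s_i/2$. Then $s_{i+1}\le e_i^2/s_i\le e_i/2$, so $e_i>s_{i+1}/2$. If $i+1<n$, it follows that
$$e_{i+1}\le s_{i+1}/2\le e_i/4 .$$
Iterating, and using $s_i\le1$, we get $\sum_{j\ge i}e_j\le\frac12\cdot\frac43=\frac23$. Symmetrically, $e_{i-1}\le s_i/2$ implies $\sum_{j\le i-1}e_j\le\frac23$.

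Let $m$ be the least index in $\{1,\dots,n-1\}$ with $e_m\le s_m/2$, and let $m=n$ if there is none. Then $\sum_{j\ge m}e_j\le\frac23$. If $m\ge2$, minimality gives $e_{m-2}\le s_{m-1}/2$, so $\sum_{j\le m-2}e_j\le\frac23$. Finally $e_{m-1}\le M$, because $(q_{m-1},q_m)$ is a link. ∎

We obtain the following substitute for Perron's formula.

**Proposition 3.6.** *An infinite chain $(q_i)_{i\ge0}$ converges to a point $\xi\in\Lambda\setminus\mathcal P$. Moreover,*
$$\bigl|d_{q_i}(q_0,\xi)-t_i\bigr|\le\frac{s(q_{i-1},q_i)+s(q_i,q_{i+1})}{3}\qquad(i\ge1),$$
*and $d_r(q_0,\xi)\le M+2$ for every $r\in\mathcal P$ outside the chain.*

*Proof.* Apply Lemma 3.5(2) to $q_1,\dots,q_n$ with $r=q_0$. It shows that the sequence is Cauchy in the coordinate of $q_0$, so it has a limit $\xi\in\Lambda$.

For each $r\in\mathcal P$, Lemma 3.5 shows that $\sigma_rq_n$ is bounded for large $n$. Hence $\xi\ne r$. Both estimates now follow from Lemma 3.5 by letting $n\to\infty$. ∎

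## 4. Existence of a Hall ray

### 4.1. Differences of badly approximable limit points

The following proposition, proved in §5, replaces Hall's theorem on sums of continued fractions.

**Proposition 4.1.** *Suppose that $\Lambda$ is well separated, and work in the coordinate of $p\in\mathcal P$. For every $t\in\mathbb R$ there are $x,y\in\Lambda\cap\mathbb R$ such that $x-y=t$ and*
$$|x-r|\ge\frac{s(r)}N,\qquad|y-r|\ge\frac{s(r)}N\qquad\text{for all }r\in\mathcal P\setminus\{p\}.$$

### 4.2. Concluding arguments

*Proof of Theorem 1.3.* For each cusp $\mathfrak a$, choose real numbers $\lambda_{\mathfrak a,k}\ge21000$ tending to $\lambda_{\mathfrak a}$ as $k\to\infty$, and fix $p\in\mathfrak a$. Apply Proposition 4.1 with $t=\lambda_{\mathfrak a,k}$, and approximate $y$ and $x$ using Corollary 3.3(2). This gives a chain $B_{\mathfrak a,k}=(a,p,b)$ with
$$|d_p(a,b)-\lambda_{\mathfrak a,k}|\le\frac1k,\qquad s(a,p)\le\frac1k,\qquad s(p,b)\le\frac1k .$$
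We call it a *block*, with *centre* $p$.

List all the blocks in a sequence. By Corollary 3.3(1), we can insert finitely many links between consecutive blocks so that each piece, block or link, ends where the next one begins.

We now assemble the pieces into one chain, moving each of them by an element of $\Gamma$. This preserves links, digits and the function $s$. Suppose that the chain built so far ends with $q_{i-1},q_i$. Move the next piece so that it begins at $q_i$. The stabilizer of $q_i$ acts by integer translations in the coordinate of $q_i$. Applying one of its elements to the new piece, we can arrange that $t_i\in[4,5)$.

The result is an infinite chain. Let $\xi\in\Lambda\setminus\mathcal P$ be its limit, and let $r\in\mathcal P\setminus\{q_0\}$. By Proposition 3.6:

- if $r$ is the centre of the moved copy of $B_{\mathfrak a,k}$, then $|d_r(q_0,\xi)-\lambda_{\mathfrak a,k}|\le2/k$;
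- if $r$ is any other point of the chain, then $d_r(q_0,\xi)\le6$;
- if $r$ is outside the chain, then $d_r(q_0,\xi)\le M+2<21000$.

The centres which belong to $\mathfrak a$ are exactly those of the blocks $B_{\mathfrak a,k}$, and they tend to $\xi$ as $k\to\infty$. Therefore $L_{\mathfrak a}(\xi)=\lim_k\lambda_{\mathfrak a,k}=\lambda_{\mathfrak a}$. ∎

*Proof of Theorem 1.1.* Combine Lemma 2.3 with Theorem 1.3. ∎

## 5. Cantor sets

In this section we prove Proposition 4.1.

### 5.1. A local gap lemma

We need a version of Newhouse's gap lemma [Ne] which also locates the intersection point. It is proved in the Appendix.

**Lemma 5.1.** *Let $A,B\subset\hat{\mathbb R}$ be well separated, with $A$ invariant under $z\mapsto z+1$. Let $b\in B\cap\mathbb R$, and suppose that $B$ has a point, possibly $\infty$, outside $[b-1,b+1]$. Then $A\cap B$ meets $[b-2,b+2]$.*

### 5.2. The intersection near a parabolic point

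Work in the coordinate of the parabolic point fixed in Proposition 4.1, which is now $\infty$. Put
$$Z=\Lambda\cap(\Lambda+t)\cap\mathbb R .$$
This set is closed, and it is non-empty by Lemma 5.1.

We consider two families of *marked points*. The first consists of the points $r\in\mathcal P\setminus\{\infty\}$, and the second of the points $r+t$. Both $r$ and $r+t$ are given the size $s(r)$. Within each family, the separation estimate (2.4) holds.

It suffices to find $x\in Z$ whose distance from each marked point of size $s$ is at least $s/N$. Indeed, $y=x-t$ then has the required property too.

**Lemma 5.2.** *Let $u$ be a marked point of size $s$, and let $0<\rho\le s/24$. If $Z$ meets $(u-\rho,u+\rho)$, then $Z$ contains a point $z$ with*
$$\tfrac{12}{13}\rho\le|z-u|\le4\rho .$$

*Proof.* By symmetry we may assume that $u$ is in the first family. Let $\varphi(z)=-s/(z-u)$. By (2.1), this is the coordinate of $u$ up to a translation. Thus $A=\varphi(\Lambda)$ is invariant under $w\mapsto w+1$. Both $A$ and $B=\varphi(\Lambda+t)$ are well separated.

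By Lemma 2.2(2), the set $\Lambda+t$ has a point at distance between $\rho$ and $3\rho$ from $u$. Its image $b\in B$ satisfies
$$8\le\frac{s}{3\rho}\le|b|\le\frac s\rho .$$
Since $0=\varphi(\infty)\in B$, Lemma 5.1 gives $w\in A\cap B$ with $|w-b|\le2\le s/(12\rho)$. Hence
$$\frac{s}{4\rho}\le|w|\le\frac{13s}{12\rho},$$
and $z=\varphi^{-1}(w)$ is the required point. ∎

### 5.3. Avoiding the marked points

*Proof of Proposition 4.1.* Put $R_n=64^{-n}/156$. A marked point is *of level $n\ge1$* if its size $s$ satisfies
$$156R_n<s\le156R_{n-1}.$$
Every marked point has a level, since $0<s\le1$. By (2.4), two points of level $n$ in the same family are more than $156R_n$ apart.

Starting from any $z_0\in Z$, we construct $z_n\in Z$ such that
$$|z_n-z_{n-1}|\le27R_n,\qquad |z_n-u|\ge\tfrac{12}{13}R_n\ \text{ for every marked point $u$ of level }n.\tag{5.1}$$

Write $R=R_n$. If $z_{n-1}$ satisfies the second condition, take $z_n=z_{n-1}$. Otherwise there is a point $u$ of level $n$ with $|z_{n-1}-u|<R$. Apply Lemma 5.2 with $\rho=R$ and with $\rho=13R/2$. Both choices are allowed, because the size of $u$ exceeds $156R=24\cdot13R/2$. We obtain $z',z''\in Z$ with
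$$\tfrac{12}{13}R\le|z'-u|\le4R,\qquad 6R\le|z''-u|\le26R .$$
Both points are within $27R$ of $z_{n-1}$, and $|z'-z''|\ge2R$.

A marked point of level $n$ at distance less than $R$ from $z'$ or $z''$ lies within $27R$ of $u$. Apart from $u$ there is at most one such point, since it must belong to the other family. It cannot be at distance less than $R$ from both $z'$ and $z''$. So one of these two points satisfies (5.1), and we take it as $z_n$.

The sequence $(z_n)$ converges to some $x\in Z$, and
$$|x-z_n|\le27\sum_{j>n}R_j=\tfrac37R_n .$$
If $u$ has level $n$ and size $s$, then $s\le156\cdot64\,R_n=9984R_n$. Therefore
$$|x-u|\ge\Bigl(\frac{12}{13}-\frac37\Bigr)R_n=\frac{45}{91}R_n\ge\frac{45}{91\cdot9984}\,s\ge\frac{s}{20190}. \qquad ∎$$

## 6. Optimality of the constant

*Proof of Theorem 1.2.* Write $T(z)=z+\lambda$ and $S(z)=-1/z$, and let $\lambda=a+1/a$ with $0<a<1$.

The group $G_\lambda$ is the free product $\langle S\rangle*\langle T\rangle$, with fundamental domain $\{|z|\ge1,\ |\operatorname{Re}z|\le\lambda/2\}$. Its quotient has one cusp, one cone point of order two and one funnel. The funnel is bounded by the projection of the axis of $TS$, whose length $\ell$ satisfies $2\cosh(\ell/2)=\lambda$. Thus
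$$\ell\le\log3\iff\lambda\le4/\sqrt3\iff4a\ge\lambda .$$

Let $\Gamma_\lambda$ be the kernel of the homomorphism $G_\lambda\to\mathbb Z/2\mathbb Z$ which is non-trivial on both $S$ and $T$. It is torsion-free, and it contains $TS$ but not $T$. Its quotient therefore has one cusp, two funnels of length $\ell$, and Euler characteristic $-1$. So it is the pair of pants in part (1). The two groups have the same limit set $\Lambda$.

Suppose first that $\ell\le\log3$. Lemma 2.3, applied to $\Gamma_\lambda$, shows that $\Lambda$ is well separated. Theorem 1.3 then gives a Hall ray for both groups.

Suppose now that $\ell>\log3$, that is, $4a<\lambda$. Every finite point of $G_\lambda\infty$ has the form
$$n_0\lambda-\cfrac1{n_1\lambda-\cfrac1{\ddots-\cfrac1{n_k\lambda}}},\qquad n_i\in\mathbb Z,\quad n_1,\dots,n_k\ne0 .$$
If $|v|\le a$ and $n\ne0$, then $|n\lambda+v|\ge\lambda-a=1/a$. By induction, and then by taking closures,
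$$\Lambda\cap\mathbb R\subset\lambda\mathbb Z+[-a,a].$$

Let $\omega$ be the width of the cusp at $\infty$, so that $\omega=\lambda$ for $G_\lambda$ and $\omega=2\lambda$ for $\Gamma_\lambda$. For $\xi\in\Lambda\setminus\mathcal P$, for $\gamma$ in the group and for $\gamma\infty\ne\infty$, we have
$$\omega\,d_{\gamma\infty}(\infty,\xi)=|\gamma^{-1}\infty-\gamma^{-1}\xi|\in\lambda\mathbb Z+[-2a,2a].$$
The set on the right is closed. Hence every finite Lagrange value lies in $\omega^{-1}(\lambda\mathbb Z+[-2a,2a])$. Since $4a<\lambda$, this set contains no half-line. ∎

**Remark 6.1.** By the collar lemma, the geodesics bounding the convex hull of the limit set of $\Gamma_\lambda$ are at mutual distance at least $2\operatorname{arcsinh}(1/\sinh(\ell/2))$. This tends to $d_0$ as $\ell$ decreases to $\log3$. So Theorem 1.3 becomes false if $d_0$ is replaced by any smaller number.

## Appendix. Proof of the local gap lemma

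We follow Newhouse's argument with linked gaps, and use periodicity to bound the distance travelled.

*Proof of Lemma 5.1.* Every gap of $A$ is an interval of length at most $1$. We may assume that $b$ lies in a gap $G_0$ of $A$ and that neither endpoint of $G_0$ belongs to $B$, since otherwise we are done.

The two endpoints then lie in gaps of $B$. These gaps are different, because $B$ has points both inside $G_0$ and outside its closure. Their endpoints inside $G_0$ are less than $|G_0|$ apart. By Lemma 2.2(1), they cannot both contain an interval of length $|G_0|$ starting at those endpoints. So one of them, say $G_1$, is a bounded interval with $|G_1|<|G_0|$. After a reflection, we may assume that $G_1$ contains the right endpoint of $G_0$.

Suppose inductively that $G_k$ is a bounded gap of one set $F\in\{A,B\}$, and that $G_{k+1}$ is a shorter gap of the other set containing the right endpoint of $G_k$. Let $e$ be the right endpoint of $G_{k+1}$. If $e\in F$, then $e\in A\cap B$ and we stop.

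Otherwise $e$ lies in a gap $G_{k+2}\ne G_k$ of $F$. Let $l$ be its endpoint between $G_k$ and $e$. Then
$$\operatorname{dist}(G_k,l)<|G_{k+1}|<|G_k| .$$
By Lemma 2.2(1), the gap $G_{k+2}$ cannot contain $(l,\,l+|G_{k+1}|)$. So it is bounded and shorter than $G_{k+1}$, and the induction continues.

The gaps $G_0,G_2,G_4,\dots$ of $A$ have pairwise different lengths, so no two are integer translates of each other. Their total length is therefore at most $1$. Since $|G_{2j+1}|<|G_{2j}|$, we get $\sum_k|G_k|\le2$. The union of the $G_k$ is connected and contains $b$, so its closure lies in $[b-2,b+2]$.

If the process stops, it has found a point of $A\cap B$ in this interval. If it does not, the right endpoints of the $G_k$ increase to a limit in this interval. They belong alternately to the closed sets $A$ and $B$, so the limit lies in $A\cap B$. ∎
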